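\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\HS}{\mathbf{H}_{N,p}}
\newcommand{\HF}{\underline{\mathbf{H}}_{N,p}}
\newcommand{\TF}{\underline{T}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[The moduli scheme of curve singularities]
{A short construction of the moduli scheme of embedded curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H20, 14D22, 14C05}
\maketitle
\tableofcontents

\section*{Introduction}

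Moduli problems for singularities are usually posed after fixing some
numerical invariants, see for instance \cite{Zar} and \cite{LP}. For curve
singularities in a given smooth germ $(\kk^N,0)$, the analogy with the
Hilbert scheme suggests fixing the Hilbert--Samuel polynomial $p$. The
polynomials that occur were determined in \cite{Eli90}. A formal curve
depends on infinitely many coefficients, so one cannot expect a parameter
space of finite type. Elias proved in \cite[Theorem 3.8]{Eli07} that a
moduli scheme exists all the same: the functor $\HF$ of families of such
curves is pro-represented by a scheme $\HS$, the inverse limit of schemes
$\Xi_n$ of finite type whose transition morphisms are eventually affine.

The aim of this paper is to give a short proof of that theorem, using only
textbook commutative algebra and Grassmannians. The difficulty is to choose
the schemes of finite type so that their limit contains exactly the
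Cohen--Macaulay curves and, at the same time, the transition morphisms are
affine.

In \cite{Eli07} this is done as follows. Superficial elements, a theorem of
Kirby \cite{Kir} and a result of \cite{Eli86} show that, on a curve,
multiplication by a suitable linear form $L$ is bijective between
consecutive graded pieces of large degree. This property is built into the
definition of $\Xi_n$ through a system of Grassmannian cells. The cells are
then matched between consecutive levels, and affineness is deduced from a
matrix description of them.

Our observation is that the property need not be imposed. Let $e$ be the
multiplicity. For \emph{any} quotient $(B,\m)$ of the power series ring,
whether or not it comes from a curve, the condition
$\dim_\kk B/(LB+\m^{e+1})\le e$ implies
\[
\dim_\kk \m^t/\m^{t+1}+\dim_\kk \m^{t+1}/L\m^t\le e\qquad (t\ge 0).
\]
In the moduli problem the first term equals $e$, so the second vanishes.
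Thus the one open condition that detects Cohen--Macaulayness already makes
the transition morphisms affine. The system of cells, the matrix
computation and the results of \cite{Kir} and \cite{Eli86} drop out of the
construction.

The functor, the plan of taking a limit of truncations, and this open
condition with its finite list of linear forms are all due to Elias.
Proposition \ref{CM} and the flatness assertion in Proposition \ref{limit}
are known, see \cite[Propositions 3.5 and 2.1]{Eli07}, and are proved here
directly. The length count behind the displayed inequality is the classical
one that bounds the number of generators of an ideal in a one-dimensional
Cohen--Macaulay ring, see \cite{Sal}; we apply it to Artinian rings. Charts
given by a basis of the quotient are the usual tool for Hilbert schemes of
points, see \cite{GLS}.

Section \ref{s1} contains the inequality and the Cohen--Macaulay criterion.
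In Section \ref{s2} we describe families by their truncations. In Section
\ref{s3} we show that truncations are parameterized by schemes $T_n$ with
affine transition morphisms, and we deduce the main result, Theorem
\ref{main}. The construction is complete at that point. In Section \ref{s4}
we list the rational points and check that $T_n=\Xi_n$ for $n\ge e+3$, so
that the scheme obtained is exactly that of \cite{Eli07}.

\section{Linear forms on truncations.}\label{s1}

Let $\kk$ be an algebraically closed field, $R=\kk[[X_1,\dots,X_N]]$, and
$M$ the maximal ideal of $R$. We write $\dim$ for dimension as a
$\kk$-vector space. A nonzero quotient $(B,\m)$ of $R$ has \emph{Hilbert
polynomial} $p$ if $\dim B/\m^{n}=p(n-1)$ for $n\gg0$. It defines a
\emph{curve singularity} if it is Cohen--Macaulay of Krull dimension one.
We fix the Hilbert polynomial $p(T)=e(T+1)-e_1$ of some curve singularity,
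and put
\[
\ell(n)=p(n-1)=en-e_1 .
\]
We also fix $e(N-1)+1$ linear forms $L_q$, any $N$ of which are linearly
independent. For example, take $L_q=\sum_i\lambda_q^{i-1}X_i$ with distinct
$\lambda_q\in\kk$.

\begin{definition}
A linear form $L$ is \emph{good} for a quotient $(B,\m)$ of $R$ if
$\dim B/(LB+\m^{e+1})\le e$. This depends only on $B/\m^{e+1}$.
\end{definition}

\begin{lemma}\label{key}
If $L$ is good for $B$, then $\dim B/LB\le e$ and
$\dim \m^t/L\m^t\le e$ for all $t\ge0$. Hence
$\dim\m^t/\m^{t+1}\le e$, and if equality holds then $\m^{t+1}=L\m^t$.
\end{lemma}

\begin{proof}
The chain of ideals $LB+\m^i$, $0\le i\le e+1$, has $e+1$ steps and total
length at most $e$. So $\m^i\subset LB+\m^{i+1}$ for some $i\le e$, and
$\m^i\subset LB$ by Nakayama's lemma. Therefore $\dim B/LB\le e$.
Multiplication by $L$ maps $B/\m^t$ onto $LB/L\m^t$, so
\[
\dim \m^t/L\m^t=\dim B/LB+\dim LB/L\m^t-\dim B/\m^t\le e .
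\]
The last sentence follows from $L\m^t\subset\m^{t+1}$.
\end{proof}

\begin{proposition}\label{CM}
A quotient $B$ of $R$ with Hilbert polynomial $p$ is Cohen--Macaulay if and
only if some $L_q$ is good for $B$.
\end{proposition}

\begin{proof}
The ring $B$ has Krull dimension one, because $p$ has degree one.

Suppose that $L$ is good. Multiplication by $L$ maps $L^iB/L^{i+1}B$ onto
$L^{i+1}B/L^{i+2}B$. By Lemma \ref{key} the dimensions of these spaces
satisfy $e\ge d_0\ge d_1\ge\cdots$. On the other hand
\[
d_0+\dots+d_{n-1}=\dim B/L^nB\ge\dim B/\m^n=en-e_1\qquad(n\gg0).
\]
So every $d_i$ equals $e$ and all these maps are injective. As
$\bigcap_i L^iB=0$, the form $L$ is a nonzerodivisor, and $B$ is
Cohen--Macaulay.

Conversely, let $B$ be Cohen--Macaulay. The scheme
$\Proj\gr_\m B\subset\mathbb P^{N-1}$ has constant Hilbert polynomial $e$,
so it has at most $e$ points. Each of them lies on at most $N-1$ of the
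hyperplanes $L_q=0$. Hence some $L=L_q$ vanishes at none of them, and
$\gr_\m B/(L)$ is zero in large degrees. By Nakayama's lemma
$\m^{c+1}=L\m^c$ for some $c$, so $\m^{n+c}\subset L^nB$ for all $n$. Thus
$L$ is a parameter, hence a nonzerodivisor, and
\[
n\dim B/LB=\dim B/L^nB\le e(n+c)-e_1\qquad(n\gg0).
\]
This gives $\dim B/LB\le e$, so $L$ is good.
\end{proof}

\section{Families and their truncations.}\label{s2}

From now on $A$ denotes a $\kk$-algebra of finite type and $S=\Spec A$. We
write $A[[X]]=A[[X_1,\dots,X_N]]$ and $(X)=(X_1,\dots,X_N)$. For an
$A$-submodule $I\subset A[[X]]$ we put
\[
Q_t(I)=A[[X]]/\bigl(I+(X)^t\bigr).
\]
This is a finite $A$-module, so it is flat with fibers of length $r$
exactly when it is locally free of rank $r$. The functor of
\cite[Section 2]{Eli07} is therefore the following.

\begin{definition}
$\HF(S)$ is the set of ideals $I\subset A[[X]]$ such that $A[[X]]/I$ is
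flat over $A$ and
\begin{enumerate}
\item[(i)] $Q_t(I)$ is locally free of rank $\ell(t)$ for all $t\ge e+1$;
\item[(ii)] the fiber of $A[[X]]/I$ at each closed point of $S$ defines a
curve singularity with Hilbert polynomial $p$.
\end{enumerate}
\end{definition}

\begin{definition}\label{defT}
For $n\ge e+1$, $\TF_n(S)$ is the set of ideals $J\subset A[[X]]$
containing $(X)^n$ such that
\begin{enumerate}
\item[(a)] $Q_t(J)$ is locally free of rank $\ell(t)$ for $e+1\le t\le n$;
\item[(b)] at each closed point of $S$, some $L_q$ is good for the fiber of
$Q_{e+1}(J)$.
\end{enumerate}
Truncation, $J\mapsto J+(X)^n$, defines maps $\TF_{n+1}\to\TF_n$.
\end{definition}

In both cases the pull-back along $A\to A'$ is extension of ideals to
$A'[[X]]$. It commutes with truncation and replaces $Q_t$ by
$Q_t\otimes_AA'$.

\begin{proposition}\label{limit}
The map $I\mapsto (I+(X)^n)_n$ is a bijection from $\HF(S)$ to
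$\varprojlim_n\TF_n(S)$, natural in $S$.
\end{proposition}

\begin{proof}
The ring $A[[X]]$ is Noetherian and $(X)$ lies in its Jacobson radical. By
Krull's intersection theorem, $I=\bigcap_n(I+(X)^n)$ for every ideal $I$.
Conversely, let $(J_n)$ be ideals with $J_n=J_{n+1}+(X)^n$, and put
$I=\bigcap_nJ_n$. Given $f_n\in J_n$, choose successively
$f_{m+1}\in J_{m+1}$ with $f_{m+1}\equiv f_m$ modulo $(X)^m$. The limit of
the $f_m$ lies in $I$ and is congruent to $f_n$ modulo $(X)^n$. So
$J_n=I+(X)^n$. Thus ideals correspond bijectively to compatible systems,
and it remains to compare the conditions.

Condition (i) is (a) for all $n$. Assume that it holds, and put
$D=A[[X]]/I$. For an ideal $\mathfrak a\subset A$, the map
$\mathfrak a\otimes_AQ_n(I)\to Q_n(I)$ is injective for $n\ge e+1$. Hence
the kernel of $\mathfrak a\otimes_AD\to D$ lies in
$\bigcap_n(X)^n(\mathfrak a\otimes_AD)$. This is zero by Krull's theorem,
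since $\mathfrak a\otimes_AD$ is a finite $A[[X]]$-module. So $D$ is
automatically flat over $A$.

Finally, maximal ideals of $A$ are finitely generated with residue field
$\kk$, so the closed fibers of $D$ are quotients of $R$. They have Hilbert
polynomial $p$ by (i). Proposition \ref{CM} now says that (ii) is
equivalent to (b).
\end{proof}

\section{The moduli scheme.}\label{s3}

We use two general facts about schemes.
\begin{enumerate}
\item[(F1)] Let $\mathcal F$ be a coherent sheaf on a Noetherian scheme
$Y$, and $r\ge0$. There is a locally closed subscheme of $Y$, defined by
Fitting ideals, through which a morphism $f\colon Y'\to Y$ factors if and
only if $f^*\mathcal F$ is locally free of rank $r$
\cite[Tag 05P8]{Stacks}.
\item[(F2)] An inverse sequence of schemes with affine transition morphisms
has a limit in the category of schemes, and the limit is affine over each
term \cite[Tag 01YX]{Stacks}.
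\end{enumerate}

Let $G_n$ be the Grassmannian of $\ell(n)$-dimensional quotients of the
vector space $R/M^n$. Its $S$-points are the $A$-submodules $E$ of $A[[X]]$
containing $(X)^n$ with $Q_n(E)$ locally free of rank $\ell(n)$. The locus
where $\ell(n)$ given independent elements of $R/M^n$ form a basis of the
quotient is an open affine space, which we call a \emph{chart}.

\begin{proposition}\label{rep}
The functor $\TF_n$ is represented by a locally closed subscheme $T_n$ of
$G_n$.
\end{proposition}

\begin{proof}
The submodule $E$ is an ideal when $X_iE\subset E$ for all $i$. This is the
vanishing of maps of vector bundles, so it is a closed condition. Condition
(a) is locally closed by (F1). For each $q$, the locus where the fiber of
$Q_{e+1}/L_qQ_{e+1}$ has dimension at most $e$ is open by semicontinuity,
and (b) defines the union of these loci.
\end{proof}

\begin{proposition}\label{affine}
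For $n\ge e+2$ the truncation morphism $a\colon T_{n+1}\to T_n$ is affine.
\end{proposition}

\begin{proof}
Let $y\in T_n$ be a closed point. The $(n-1)$-st power of the maximal ideal
of the corresponding algebra has dimension $\ell(n)-\ell(n-1)=e$. So this
algebra has a basis of monomials $u_1,\dots,u_{\ell(n)}$ in which
$u_1,\dots,u_e$ have degree $n-1$. Choose a form $L=L_q$ that is good at
$y$, and an affine neighborhood $U$ of $y$ on which $L$ stays good and the
$u_i$ stay a basis. Let $V\subset G_{n+1}$ be the chart defined by the
$\ell(n)+e=\ell(n+1)$ elements
\begin{equation}\label{basis}
u_1,\dots,u_{\ell(n)},\ Lu_1,\dots,Lu_e .
\end{equation}
Let $F\subset U\times V$ be the closed subscheme of pairs $(J,E)$ such that
$E$ is an ideal and $E\subset J$. It is affine, so it suffices to show that
$E\mapsto(a(E),E)$ is an isomorphism from $a^{-1}(U)$ onto $F$.

Let $(B,\m)$ be the algebra at a closed point of $a^{-1}(U)$. Then
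$u_1,\dots,u_e$ form a basis of the $e$-dimensional space $\m^{n-1}/\m^n$.
Lemma \ref{key} gives $\m^n=L\m^{n-1}$, and since $\m^{n+1}=0$ this space
is spanned by $Lu_1,\dots,Lu_e$. So the elements \eqref{basis} span $B$,
and are a basis of it. As $V$ is open, it follows that
$a^{-1}(U)\subset V$. Hence our morphism takes $a^{-1}(U)$ to $F$.

Conversely, let $(J,E)\in F(S)$. The $Lu_j$ in \eqref{basis} have degree
$n$, so $Q_n(E)$ is generated by the $u_i$. The surjection
$Q_n(E)\to Q_n(J)$ sends these generators to a basis, and is therefore an
isomorphism. Thus $E+(X)^n=J$. It follows that $E$ inherits (b) from $J$,
as well as (a) for $t\le n$; and (a) for $t=n+1$ holds because
$E\in V(S)$. So $E\in T_{n+1}(S)$ and $a(E)=J$, which shows that
$(J,E)\mapsto E$ is the inverse morphism.
\end{proof}

\begin{theorem}\label{main}
The inverse limit $\HS=\varprojlim_nT_n$ is a $\kk$-scheme, affine over the
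quasi-projective scheme $T_{e+2}$, and it pro-represents $\HF$. That is,
there are bijections
\[
\HF(S)\;\cong\;\varprojlim_n\Hom_\kk(S,T_n)\;\cong\;\Hom_\kk(S,\HS),
\]
natural in the affine $\kk$-scheme of finite type $S$.
\end{theorem}

\begin{proof}
The limit exists and is affine over $T_{e+2}$ by Proposition \ref{affine}
and (F2). The first bijection is given by Propositions \ref{limit} and
\ref{rep}. The second is the universal property of the limit.
\end{proof}

\section{Points and charts of the moduli scheme.}\label{s4}

In this section we list the rational points of $\HS$ and identify $T_n$
with the scheme $\Xi_n$ of \cite{Eli07}. Both tasks use the next lemma. It
is a weak form of Kirby's theorem \cite{Kir} that also holds for Artinian
rings, and it is proved by the familiar stabilizing chain argument.

\begin{lemma}\label{down}
Let $L$ be good for $B$, and put $\Gamma_i=\m^i/\m^{i+1}$. If $t\ge e$ and
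$\dim\Gamma_{t+1}=\dim\Gamma_{t+2}=e$, then $\dim\Gamma_t=e$.
\end{lemma}

\begin{proof}
By Lemma \ref{key} the map $L\colon\Gamma_{t+1}\to\Gamma_{t+2}$ is onto,
hence injective. The subspaces $P_i=L^{t+1-i}\Gamma_i$, $0\le i\le t+1$,
form an increasing chain in $\Gamma_{t+1}$. It has $t+1>e$ steps, so two
consecutive terms agree. The relation $LP_{i+1}=\Gamma_1P_i$ shows that
each term determines the next, so the chain is constant from there on. In
particular $L\Gamma_t=P_t=P_{t+1}=\Gamma_{t+1}$, and $\dim\Gamma_t\ge e$.
The opposite inequality is in Lemma \ref{key}.
\end{proof}

\begin{corollary}
The $\kk$-points of $\HS$ are exactly the curve singularities in
$(\kk^N,0)$ with Hilbert polynomial $p$.
\end{corollary}

\begin{proof}
We only have to check (i) for such a curve. It has a good form by
Proposition \ref{CM}, and $\dim\Gamma_t=e$ for $t\gg0$. By Lemma \ref{down}
and descending induction this holds for all $t\ge e$. Hence
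$\dim B/\m^t=\ell(t)$ for all $t\ge e$.
\end{proof}

Let us recall the definition of $\Xi_n$ from \cite[Section 3]{Eli07}. Let
$W\subset G_n$ be the subscheme defined, through (F1), by condition (a)
alone. Intersect $W_{\rm red}$ with the closed subscheme of ideals. Then
$\Xi_n$ is the open part of this intersection where, for some $q$, the form
$L_q$ is good and the quotient has a basis
\begin{equation}\label{cell}
v_1,\dots,v_{\ell(e)},\qquad
L_q^{\,r}w_j\quad(1\le j\le e,\ \ 0\le r\le n-e-1),
\end{equation}
with the $v_i$ monomials of degree $<e$ and the $w_j$ monomials of degree
$e$. The transition morphisms are the truncations.\footnote{The proof of
\cite[Proposition 3.5]{Eli07} asks that any $N-1$ of the $L_q$ be
independent, where the counting argument needs $N$. We use independence only
to know that every curve has a good form in the list, which is the property
stated in that proposition. So our proof applies to any list with that
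property.}

\begin{proposition}
For $n\ge e+3$ we have $T_n=\Xi_n$ as subschemes of $G_n$. Hence $\HS$ is
the scheme of \cite[Theorem 3.8]{Eli07}.
\end{proposition}

\begin{proof}
First, $W$ is reduced. Given a closed point of $W$, choose, one degree at a
time, a set $\mathcal B$ of monomials whose members of degree $<t$ form a
basis of the fiber of $Q_t$ for every $t\le n$. The chart defined by
$\mathcal B$ has coordinates $c_{u,b}$, where
$u=\sum_{b\in\mathcal B}c_{u,b}\,b$ in the quotient for each monomial
$u\notin\mathcal B$ of degree $<n$. For $e+1\le t\le n$, the module $Q_t$
on this chart is the free module on the $\ell(t)$ members of $\mathcal B$
of degree $<t$, modulo the vectors $(c_{u,b})_{\deg b<t}$ with
$\deg u\ge t$. Its pull-back is locally free of rank $\ell(t)$ exactly when
these vectors pull back to zero. So $W$ meets the chart in a linear
subspace.

It follows that $\Xi_n$ is an open subscheme of $T_n$. It remains to see
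that it contains every closed point $(B,\m)$ of $T_n$. Let $L_q$ be good
for $B$. By (a), $\dim\Gamma_t=e$ for $e+1\le t\le n-1$. By Lemma
\ref{down} the same is true for $t=e$, and so $\dim B/\m^e=\ell(e)$. Take
monomial bases $(v_i)$ of $B/\m^e$ and $(w_j)$ of $\Gamma_e$. Lemma
\ref{key} gives $\Gamma_{e+r}=L_q^{\,r}\Gamma_e$ for $0\le r\le n-e-1$.
Hence the $\ell(n)$ elements \eqref{cell} span $B$, and form a basis of it.
\end{proof}

\end{document}
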